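\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\SPAN}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Volume rigidity and exterior shifting: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bulavka, Nevo and Peled showed that a single face of the exterior shifting of a
$(d-1)$-dimensional simplicial complex decides whether the complex is volume-rigid in
$\R^{d-1}$. We give a short proof of their theorem that uses no results on algebraic
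shifting. It consists of differentiating a multilinear map and swapping two pairs of
generic vectors.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a simplicial complex of dimension $d-1$ with vertex set $[n]$, and place its
vertices in $\R^{d-1}$. Volume rigidity asks whether the volumes of the top-dimensional
faces determine the placement, to first order and up to volume-preserving affine maps.
For generic placements, Bulavka, Nevo and Peled~\cite{BNP} answered this question in the
language of exterior shifting. The purpose of this note is to simplify the proof of their
result. We first recall the two notions involved, following~\cite{BNP}.

\medskip

\textbf{Volume rigidity.}
A placement $\p:[n]\to\R^{d-1}$ is \emph{generic} if its coordinates satisfy no non-zero
polynomial over $\Q$. Up to a constant factor, the signed volume of a face
$\sigma=\{v_1<\dots<v_d\}$ is
\[
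\vol_\sigma(\p)=\det\begin{pmatrix}\p(v_1)&\cdots&\p(v_d)\\ 1&\cdots&1\end{pmatrix}.
\]
Collect these numbers in the vector
$\vol(\p)=(\vol_\sigma(\p):\sigma\in K,\ |\sigma|=d)$. The \emph{volume-rigidity matrix}
$\fV(K,\p)$ is the matrix of first partial derivatives of the map $\vol$ at $\p$.

\begin{definition}
The complex $K$ is \emph{volume-rigid} if $\fV(K,\p)$ has rank $(d-1)n-(d^2-d-1)$ for
generic $\p$.
\end{definition}

Here $d^2-d-1$ is the dimension of the group of volume-preserving affine maps of
$\R^{d-1}$, a fact that the proof will not need.

\medskip

\textbf{Exterior shifting.}
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. Call a basis $f_1,\dots,f_n$
\emph{generic} if $f_1$ is the all-ones vector $\one$ and the coordinates of
$f_2,\dots,f_n$ are algebraically independent over $\Q$. For
$\tau=\{t_1<\dots<t_k\}\subseteq[n]$ put $f_\tau=f_{t_1}\wedge\dots\wedge f_{t_k}$, and
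define $e_\tau$ likewise. Let
\[
q:\textstyle\bigwedge\R^n\longrightarrow
\bigwedge K=\bigwedge\R^n/\SPAN\{e_\sigma:\sigma\notin K\}
\]
be the quotient map. For two sets of the same size, write $\tau\le_p\sigma$ if for every
$j$ the $j$-th smallest element of $\tau$ is at most the $j$-th smallest element of
$\sigma$. The exterior shifting of $K$ with respect to this partial order is
\[
\Delta^p(K)=\bigl\{\sigma\subseteq[n]:\
q(f_\sigma)\notin\SPAN\{q(f_\tau):\tau<_p\sigma\}\bigr\},
\]
where the basis $f_1,\dots,f_n$ is generic.

\subsection{Main result}
We prove the following statement directly from the definitions above.

\begin{theorem}[{\cite[Theorem 1.2]{BNP}}]\label{thm:main}
Let $d\ge3$, and let $K$ be a simplicial complex of dimension $d-1$ on $n$ vertices. Then
\[
K\text{ is volume-rigid}\quad\Longleftrightarrow\quad\{1,3,4,\dots,d,n\}\in\Delta^p(K).
\]
\end{theorem}

Put $\sigma_0=\{1,3,4,\dots,d,n\}$ and $B=\{\tau:\tau\le_p\sigma_0\}$, and consider the
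vectors $q(f_\tau)$ for $\tau\in B$. Volume rigidity turns out to mean that they satisfy no
linear relation, whereas $\sigma_0\in\Delta^p(K)$ means that they satisfy no linear
relation involving $\sigma_0$. The point of our proof is that $\sigma_0$, although it is
the largest member of $B$, plays no special role in it. The symmetries of $B$ carry
$\sigma_0$ to every member other than $[d]$, and $[d]$ cannot support a relation on its
own.

\subsection{Relation to previous works}
The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one. The
later papers~\cite{Southgate,GN} quote the result from~\cite{BNP}. We keep two ideas
of~\cite{BNP}: the placement is read off the vectors $f_2,\dots,f_d$, and rigidity is
compared with the independence of the vectors indexed by $B$. The proofs differ in two
places.

The main difference is the passage from an arbitrary relation to one that involves
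$\sigma_0$. In~\cite{BNP} this rests on shiftedness, which is obtained by decomposing
$\Delta^p(K)$ over the linear extensions of $<_p$ and applying results of
Kalai~\cite{Kalai} to each extension \cite[Claims 2.1, 2.2 and Corollary 2.3]{BNP}. Here
all of this is replaced by a product of two transpositions. No linear order is chosen, and
shiftedness is neither used nor reproved. The fact that generic vectors may be permuted
(Claim~\ref{claim:sym}) is not new. It underlies Kalai's symmetric
matroids~\cite[Section 4]{Kalai} and the treatment of shifting by Bj\"orner and
Kalai~\cite{BK}. What we add is the observation that the permutations preserving $B$
already suffice.

The second difference is the computation of $\rank\fV(K,\p)$. In~\cite{BNP} an auxiliary
linear map $\psi$ is introduced, its image is found by constructing $d^2-d-1$ independent
kernel vectors \cite[Lemma 2.4]{BNP}, and the matrix of $q\circ\psi$ is matched with
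$\fV(K,\p)$ cofactor by cofactor. Lemma~\ref{lem:rank} gives the same information. We get
it by differentiating along the vectors $f_v$, which requires no kernel, cofactors or
signs. This is the standard computation of a tangent space to a Grassmannian. The link
between volume frameworks and Grassmannians goes back to Borcea and Streinu~\cite{BS}; see
also~\cite{Southgate}.

Section~\ref{sec:proof} contains the whole proof, and Section~\ref{sec:remarks} comments
on the role of genericity.

\section{Volume rigidity and the symmetries of $B$}\label{sec:proof}
If $n=d$ then $K$ is a full simplex and both conditions in Theorem~\ref{thm:main} hold:
$\vol$ is a single non-constant polynomial, so the generic rank is $1$, and $q$ is the
identity, so $\Delta^p(K)$ contains every subset of $[n]$. From now on $n>d$.

\subsection*{Basic properties of $B$}
A set $\{t_1<\dots<t_d\}\subseteq[n]$ lies in $B$ exactly when $t_1=1$ and $t_{d-1}\le d$,
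since the latter inequality forces $t_j\le j+1$ for all $j\le d-1$. Thus $B$ consists of
$[d]$ and the sets
\[
\tau_{i,v}=([d]\setminus\{i\})\cup\{v\},\qquad 2\le i\le d<v\le n.
\]
In particular $\sigma_0=\tau_{2,n}$, and
\begin{equation}\label{eq:size}
|B|=1+(d-1)(n-d)=(d-1)n-(d^2-d-1).
\end{equation}

We take coordinates on the degree-$d$ part of $\bigwedge K$ with respect to the basis
$\{q(e_\sigma):\sigma\in K,\ |\sigma|=d\}$. The $\sigma$-coordinate of
$q(x_1\wedge\dots\wedge x_d)$ is then the minor, on the columns $\sigma$, of the matrix with
rows $x_1,\dots,x_d\in\R^n$. For a family $S$ of $d$-subsets of $[n]$ let
\[
r(S)=\dim\SPAN\{q(f_\tau):\tau\in S\}.
\]

\begin{claim}\label{claim:sym}
The number $r(S)$ is the same for all generic bases, and $r(\pi S)=r(S)$ for every
permutation $\pi$ of $[n]$ that fixes $1$.
\end{claim}
\begin{proof}
The number $r(S)$ is the rank of a matrix whose entries are integer polynomials in the
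coordinates of $f_2,\dots,f_n$. A minor of this matrix vanishes at a generic basis if and
only if it vanishes identically, which gives the first assertion. For the second, apply the
first to the generic basis $f_{\pi(1)},\dots,f_{\pi(n)}$, in which $f_\tau$ is replaced by
$\pm f_{\pi(\tau)}$.
\end{proof}

\subsection*{Volume rigidity and $\Delta^p(K)$}
By the same argument with minors, $\rank\fV(K,\p)$ is the same for all generic $\p$. We may
therefore take $\p(u)=(f_2(u),\dots,f_d(u))$ for $u\in[n]$, where $x(u)$ denotes the $u$-th
coordinate of $x\in\R^n$.

\begin{lemma}\label{lem:rank}
$\rank\fV(K,\p)=r(B)$.
\end{lemma}
\begin{proof}
Describe an arbitrary placement $u\mapsto(x_2(u),\dots,x_d(u))$ by the vectors
$x_2,\dots,x_d\in\R^n$. In the coordinates chosen above, the volume map is
\begin{equation}\label{eq:vol}
\vol(x_2,\dots,x_d)=q(x_2\wedge\dots\wedge x_d\wedge f_1).
\end{equation}
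Start at $\p=(f_2,\dots,f_d)$ and move $x_i$ alone, with velocity $f_v$. Since
\eqref{eq:vol} is linear in $x_i$, the derivative in this direction is obtained by writing
$f_v$ in place of $f_i$. Up to sign, it equals
\[
q(f_{[d]})\ \text{ if } v=i,\qquad\quad
q(f_{\tau_{i,v}})\ \text{ if } v>d,\qquad\quad
0\ \text{ if } v\in[d]\setminus\{i\}.
\]
These directions, for $2\le i\le d$ and $v\in[n]$, form a basis of $(\R^n)^{d-1}$. Hence
the image of the differential of $\vol$ at $\p$ is $\SPAN\{q(f_\tau):\tau\in B\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:rank} and \eqref{eq:size}, $K$ is volume-rigid if and only if the vectors
$q(f_\tau)$, $\tau\in B$, are linearly independent. If they are, then $q(f_{\sigma_0})$ is
outside the span of the others, which says that $\sigma_0\in\Delta^p(K)$.

Conversely, suppose that $\sigma_0\in\Delta^p(K)$, that is,
$r(B\setminus\{\sigma_0\})<r(B)$. Given $2\le i\le d<v\le n$, let $\pi$ swap $2$ with $i$
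and $n$ with $v$ (either swap may be trivial). Then $\pi$ fixes $1$ and preserves $[d]$, so
it maps $B$ onto itself, and it sends $\sigma_0=\tau_{2,n}$ to $\tau_{i,v}$. By
Claim~\ref{claim:sym},
\[
r(B\setminus\{\tau_{i,v}\})=r(B\setminus\{\sigma_0\})<r(B).
\]
Therefore every $\tau_{i,v}$ has coefficient zero in any relation
$\sum_{\tau\in B}\lambda_\tau q(f_\tau)=0$, and the relation reduces to
$\lambda_{[d]}\,q(f_{[d]})=0$. By \eqref{eq:vol} we have $q(f_{[d]})=\pm\vol(\p)$. This
vector is non-zero, because $K$ has a face of dimension $d-1$ and a generic simplex has
non-zero volume. So $\lambda_{[d]}=0$ as well, and $K$ is volume-rigid.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
We close with two comments on genericity. First, the convention $f_1=\one$, taken
from~\cite{BNP}, loses nothing. Suppose that all $n^2$ coordinates of a basis
$g_1,\dots,g_n$ are algebraically independent over $\Q$, as is customary in algebraic
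shifting. The diagonal map $e_u\mapsto e_u/g_1(u)$ sends this basis to a basis
$f_1,\dots,f_n$ that is generic in our sense. It multiplies each $e_\sigma$ by a non-zero
scalar, so it induces an automorphism of $\bigwedge K$ that takes $q(g_\tau)$ to
$q(f_\tau)$ for all $\tau$. The two bases therefore define the same $\Delta^p(K)$.

Second, the proof of Lemma~\ref{lem:rank} makes no use of genericity. It applies to any
placement that affinely spans $\R^{d-1}$, and to any completion of $\one,f_2,\dots,f_d$ to a
basis of $\R^n$. For such a placement, $\fV(K,\p)$ has rank $(d-1)n-(d^2-d-1)$ exactly when
the vectors indexed by $B$ are independent. Genericity is what allows this independence to
be tested at the single set $\sigma_0$.

\end{document}
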